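\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\Rel}{\mathrm{Rel}_\delta}
\newcommand{\last}{\mathrm{last}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cc}{c\!c}
\newcommand{\dn}{{\downarrow}}
\newcommand{\rs}{{\upharpoonright}}
\newcommand{\eqprec}{\mathrel{{=}\!{\prec}}}

\title{Game Comonads from Preorders:\\
A Short Proof of the Comonadic Characterisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Game comonads present Duplicator's strategies as coKleisli maps.
Montacute and Winskel construct them uniformly from one-sided concurrent
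games equipped with a pattern of play. We give a short proof of their
theorem. The pattern of play induces a preorder on Duplicator's moves, and
the game comonad is the comonad of that preorder. One equation then gives
both the comonad laws and the preservation of relations. The original proof
tacitly needs the winning condition to be insensitive to the identity of
values, and a three-move game shows that the statement is false without this
proviso. Finally, our argument covers every homomorphic winning condition
once we pass to a quotient, which is trivial when the proviso holds.
\end{abstract}

\section{Introduction}

Spoiler-Duplicator games measure how far a logic with bounded resources can
tell two structures apart. Abramsky, Dawar and Wang~\cite{ADW} showed that
the pebble game can be organised as a comonad on relational structures.
Comonads for other games followed~\cite{AS,MS}, each with its own
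verification.

Montacute and Winskel~\cite{MW} explained these examples by a single
construction. A game is an event structure $G$ with a winning condition $W$,
and the way in which Duplicator may follow Spoiler is a deterministic
idempotent comonad $\delta$ on $G$ in a bicategory of concurrent
games~\cite{RW}. Their \emph{comonadic characterisation}
\cite[Section~6]{MW} says that for one-sided $G$, homomorphic $W$ and
balanced $\delta$, a certain operation $\Rel$ on structures is a comonad.
The only proof we know is theirs. It rebuilds a configuration over a second
structure, event by event. It then puts an auxiliary relational structure on
each of the two configurations, proves that coextension is a homomorphism
between these, and moves $W$ into one and out of the other. The comonad laws
are left to the reader.

Our contribution is a change of coordinates that removes these steps. Put
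one answer of Duplicator below another when the second depends on all the
moves of Spoiler that the first depends on. This is a preorder, and an
element of $\Rel(\A)$ is just a principal down-set labelled in $\A$
(Lemma~\ref{lem:key}). Both the elements and the plays of the game become
functions on down-sets, and coextension acts on all such functions by one
formula, equation~\eqref{eq:main}. The theorem follows in a few lines. We
use the definitions of~\cite{MW} and none of its lemmas.

One correction is unavoidable. The original proof claims, as its step~(C),
that no assertion changes its truth value when values are replaced by the
events that carry them. This fails for assertions that test values for
identity, since distinct events can carry the same value. The theorem as
literally stated fails too (Example~\ref{ex:counter}). We prove it, with the
same comonad and for all $G$ and $\delta$, whenever $W$ has the invariance
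that step~(C) takes for granted (Theorem~\ref{thm:main}). This includes every
$W$ without identity tests, such as those of the pebble and simulation games
of~\cite{MW}. For an arbitrary homomorphic $W$ we obtain a comonad by
identifying the elements that $W$ requires us to compare
(Theorem~\ref{thm:quot}), so no game in the original statement is left out.

Several ingredients are borrowed. The comonad on sets attached to a preorder
is a special case of the correspondence between small categories and
directed containers~\cite{ACU,AU}. Equations like~\eqref{eq:main} are
familiar from density comonads~\cite{AJP}. The use of idempotence to find
companion events comes from~\cite{MW}. So does the idea of evaluating $W$ in
$\Rel(\A)$ itself, which is used there for a later theorem on coKleisli maps.
Quotients of game comonads appear, for another purpose, in~\cite{CD}.

\section{Preliminaries}

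We recall what is needed from~\cite{RW,CCRW}.

\paragraph{Event structures.}
An \emph{event structure} is a set of events with a partial order $\le$, in
which each $[e]=\{e'\mid e'\le e\}$ is finite, and a symmetric irreflexive
\emph{conflict} relation, inherited upwards along $\le$. We write
$[e)=[e]\setminus\{e\}$. Events not in conflict are \emph{consistent}. A
conflict is \emph{immediate} if no other conflicting pair lies below it; by
finiteness, every conflict lies above an immediate one. A
\emph{configuration} is a down-closed, conflict-free set of events, possibly
infinite. A \emph{map} is a total function that sends configurations to
configurations and is injective on each of them. We call the latter property
\emph{local injectivity}. It implies that a map reflects $\le$ within any
configuration.

\paragraph{Concurrent games and strategies.}
A \emph{game} is an event structure whose events, or \emph{moves}, belong to
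Player ($+$, Duplicator) or Opponent ($-$, Spoiler). We write $x^+$ and $x^-$
for the two parts of a set $x$. A \emph{strategy} in a game $A$ is a
polarity-preserving map $\sigma:S\to A$ with two properties.
\begin{itemize}
\item \emph{Receptivity.} If a configuration $y$ extends $\sigma x$ by
Opponent moves only, then exactly one configuration extending $x$ has
image~$y$.
\item \emph{Innocence.} If $r$ immediately precedes $s$, and $r$ is positive
or $s$ is negative, then $\sigma r$ immediately precedes $\sigma s$.
\end{itemize}
It is \emph{deterministic} if both events of every immediate conflict in $S$
are negative. A \emph{map of strategies} is a map commuting with the
projections to the game.

A strategy from $G$ to $G$ is a strategy in $G^\perp\|G$, which consists of a
\emph{left} copy of $G$ with polarities reversed beside a \emph{right} copy.
Its configurations are written $u\|v$. In the \emph{copycat} strategy
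$\cc_G$, each Player move is made to depend on its copy on the other side.
The composite $\tau\odot\sigma$ is formed by synchronising over the middle
game and then hiding it. So, by construction, a finite configuration of
$\tau\odot\sigma$ over $u\|w$ comes from configurations of $\sigma$ and
$\tau$ over $u\|v$ and $v\|w$, for some~$v$.

The next lemma is a variant of the fact that deterministic strategies are
injective on configurations~\cite{Win}.

\begin{lemma}[determinism]\label{lem:det}
Let $\sigma:S\to A$ be a deterministic strategy, and let $x,y$ be
configurations of $S$ with $\sigma(y^-)\subseteq\sigma x$. Then
$y^-\subseteq x$, and $x\cup y$ is a configuration.
\end{lemma}

\begin{proof}
For any configuration $y$, the first conclusion implies the second: a
conflict in $x\cup y$ would lie above one between negative events, and these
are all in $x$.

Let $t\in y^-$, and assume by induction that $[t)^-\subseteq x$. Then
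$x\cup[t)$ is a configuration. Take $s\in x$ with $\sigma s=\sigma t$. By
innocence, an immediate predecessor $r$ of $s$ has $\sigma r<\sigma t$. So
$\sigma r\in\sigma[t)$, and $r\in[t)$ by local injectivity. Thus
$[t)\cup\{s\}$ is a configuration with the same image as $[t]$, and
receptivity gives $t=s\in x$.
\end{proof}

\section{Games over relational structures}

Let $\mathfrak R(\Sigma)$ be the category of structures and homomorphisms for
a many-sorted relational signature $\Sigma$. All functions into structures
are understood to respect sorts.\footnote{Empty sorts are harmless here. If
they are forbidden, as in~\cite{MW}, the statement of the theorem presupposes
that $\Rel(\A)$ has none, and our proofs are unchanged.}

A \emph{signature game} is a game $G$ with no immediate conflict between
moves of opposite polarity, whose moves are labelled by constants or by
sorted variables. Moves with the same label have the same polarity, and are
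comparable if they are consistent. The moves labelled by variables are the
\emph{$V$-moves}. For a configuration $u$, let $u_V$ be its set of $V$-moves,
and $\last(u)$ its set of moves with no later move of the same label in $u$.

A \emph{valuation} of $u$ in $\A$ is a function $\rho:u_V\to\A$. The game
carries a \emph{winning condition} $W$, an assertion of the free logic
recalled in Section~\ref{sec:logic}. We write $u[\rho]\models W$ when it
holds at $u$ under $\rho$. The \emph{diagram} of $\rho$ is the set of all
$(R,g_1,\dots,g_k)$ such that the $g_i$ are $V$-moves in $\last(u)$ and
$R_\A(\rho g_1,\dots,\rho g_k)$.

\begin{definition}
The condition $W$ is \emph{homomorphic} if $u[\rho]\models W$ implies
$u[h\rho]\models W$ for every homomorphism $h$. It is \emph{relational} if
any two valuations of the same $u$ with the same diagram, possibly in
different structures, agree on $W$.
\end{definition}

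Every assertion without identity tests is relational
(Lemma~\ref{lem:logic}). The signatures of~\cite{MW} include equality
symbols, and the definition of $\Rel(\A)$ below applies to them as to any
other symbol, so it does not interpret them as the identity. We therefore
treat them as ordinary members of $\Sigma$, like the relation $I$
of~\cite{ADW}, and their atoms are not identity tests. If $t_1=t_2$ is
instead read as identity in every structure, it is an identity test and is
covered by Theorem~\ref{thm:quot}.

\section{Spoiler-Duplicator games}\label{sec:SD}

From now on $G$ is \emph{one-sided}: all its $V$-moves are positive. We fix a
deterministic strategy $\delta:D\to G^\perp\|G$ that is an idempotent
comonad. We use only the existence of its counit $c:\delta\Rightarrow\cc_G$
and comultiplication $d:\delta\Rightarrow\delta\odot\delta$, through the
following consequences. Signs on $u,v,w$ always refer to $G$.
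\begin{itemize}
\item[(D1)] Below each positive event $e$ of $D$ there is a unique event
$\bar e$ over the copy of $\delta e$ on the other side, because $c[e]$ is a
configuration of copycat. Hence $\delta x=u\|v$ implies $v^+\subseteq u$ and
$u^-\subseteq v$.
\item[(D2)] If $z$ is a finite configuration with $\delta z=u\|w$, then $D$
has configurations $x,y$ with $\delta x=u\|v$ and $\delta y=v\|w$ for some
$v$, because $dz$ is a configuration of $\delta\odot\delta$.
\end{itemize}
Let $P$ be the set of events of $D$ over right $V$-moves; these are positive.
For $x\subseteq D$, let $x_{V_1}$ be the set of its events over left
$V$-moves; these are negative. We call $f\in P$ a \emph{companion} of
$\bar f$.

\paragraph{Partial expansion.}
The events of the \emph{partial expansion} $D(\A)$ are the pairs $(e,\gamma)$
with $e\in D$ and $\gamma:[e]_{V_1}\to\A$. They are ordered by $\le$ and
restriction. Two of them conflict if their events conflict or their functions
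disagree. A configuration of $D(\A)$ is thus a \emph{play} $(x,\rho)$, where
$x$ is a configuration of $D$ and $\rho:x_{V_1}\to\A$. Its events are the
pairs $(e,\rho\rs[e]_{V_1})$ for $e\in x$. A positive event needs no new
value, so the play is \emph{$+$-maximal} (enables no positive event) exactly
when $x$ is.

Let $\delta x=u\|v$. Through $\delta$ we regard $\rho$ as a valuation of $u$.
Call the play \emph{admissible} if $x$ is $+$-maximal and $u[\rho]\models W$.
The comonad $\delta$ is \emph{balanced} if $u=v$ for every admissible play in
every structure.

\begin{definition}[\cite{MW}]\label{def:rel}
The structure $\Rel(\A)$ has as elements the events $(e,\gamma)$ of $D(\A)$
with $e\in P$, sorted by their variables. Put
$\varepsilon(e,\gamma)=\gamma(\bar e)$. A relation $R(s_1,\dots,s_k)$ holds
iff $R_\A(\varepsilon s_1,\dots,\varepsilon s_k)$ and some admissible play
contains each $s_i$ as the last event with its label. The \emph{coextension}
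of a function $h:\Rel(\A)\to\B$ is
\[
h^\dagger(e,\gamma)=(e,\gamma'),\qquad
\gamma'(l)=h(f,\gamma\rs[f]_{V_1})\quad\text{for } l\in[e]_{V_1},
\]
where $f$ is the companion of $l$ consistent with $e$.\footnote{The words
``consistent with $e$'' are implicit in~\cite{MW}. They matter when
Duplicator waits for one of several conflicting moves, since $l$ can then
have several companions.}
\end{definition}

Lemma~\ref{lem:key} will show that $h^\dagger$ is well defined. Within a
configuration, events with the same label lie over a chain, and $\delta$
reflects order. So ``last'' may equally be read in $G$.

\section{One-sided games}

\paragraph{The preorder of $\delta$.}
For $e,f\in P$ define
\[
f\lesssim e\iff[f]^-\subseteq[e],
\qquad\qquad \dn e=\{f\in P\mid f\lesssim e\}.
\]
Since this compares $[f]^-$ with $[e]^-$ by inclusion, it is a preorder. For
copycat it is the causal order of $G$ on $V$-moves. When Duplicator waits for
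a whole play of Spoiler, different answers can be equivalent.

\begin{lemma}[companions]\label{lem:key}
For $e\in P$, the function $f\mapsto\bar f$ is a bijection
$\dn e\to[e]_{V_1}$. Each $f\in\dn e$ is the only companion of $\bar f$
consistent with $e$.
\end{lemma}

\begin{proof}
Let $f\lesssim e$. Then $\bar f\in[f]^-\subseteq[e]$, and $f$ is consistent
with $e$ by Lemma~\ref{lem:det}. If $f'$ is any companion of $\bar f$
consistent with $e$, the same lemma makes $([e]\cup[f'])\cup[f]$ a
configuration, so $f'=f$ by local injectivity. This proves uniqueness and
injectivity.

For surjectivity, write $\delta[e]=u\|w$ and take $x,y$ over $u\|v$ and
$v\|w$ by (D2). By (D1), $v^+\subseteq u$ and $v^-\subseteq w$. Hence
$\delta(x^-)=u^+\|v^-$ and $\delta(y^-)=v^+\|w^-$ are both contained in
$\delta[e]$. By Lemma~\ref{lem:det}, $x^-\subseteq[e]$ and $y\cup[e]$ is a
configuration. Now $y$ has an event over $\delta e$, and by local injectivity
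this event is $e$. So $[e]\subseteq y$, which gives $u\subseteq v$. The move
of any $l\in[e]_{V_1}$ therefore lies in $v$, and $x$ has a right event $f$
over it. Then $[f]^-\subseteq x^-\subseteq[e]$, so $f\lesssim e$. Finally
$\bar f=l$, since these are events of $[e]$ with the same image.
\end{proof}

\paragraph{Obtaining the comonad.}
Identify $[e]_{V_1}$ with $\dn e$ by Lemma~\ref{lem:key}. An element of
$\Rel(\A)$ is now a pair $(e,\gamma)$ with $\gamma:\dn e\to\A$, and
\[
\varepsilon(e,\gamma)=\gamma(e),\qquad
h^\dagger(e,\gamma)=\bigl(e,\ f\mapsto h(f,\gamma\rs\dn f)\bigr).
\]
For any $\lesssim$-down-closed $X\subseteq P$ and any $\rho:X\to\A$, define
$\rho^*:X\to\Rel(\A)$ by $\rho^*(e)=(e,\rho\rs\dn e)$. The two formulas then
say that $\varepsilon\rho^*=\rho$ and
\begin{equation}\label{eq:main}
h^\dagger\rho^*=(h\rho^*)^*.
\end{equation}
Every element has the form $\rho^*(e)$, so two functions on $\Rel(\A)$ are
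equal if they agree after every $\rho^*$. For arbitrary functions
$h:\Rel(\A)\to\B$ and $k:\Rel(\B)\to\mathcal C$ we have
\begin{gather*}
\varepsilon^\dagger\rho^*=(\varepsilon\rho^*)^*=\rho^*,\qquad
\varepsilon h^\dagger\rho^*=\varepsilon(h\rho^*)^*=h\rho^*,\\
(kh^\dagger)^\dagger\rho^*=\bigl(k(h\rho^*)^*\bigr)^*
=k^\dagger(h\rho^*)^*=k^\dagger h^\dagger\rho^*.
\end{gather*}
This proves the comonad laws
\begin{equation}\label{eq:laws}
\varepsilon^\dagger=\id,\qquad \varepsilon h^\dagger=h,\qquad
(kh^\dagger)^\dagger=k^\dagger h^\dagger.
\end{equation}

Plays fit the same description when $\delta$ is balanced. Let $(x,\rho)$ be
admissible, with $\delta x=u\|u$, and put $X=x\cap P$. Then $\delta$
identifies both $X$ and $x_{V_1}$ with $u_V$, matching $f$ with $\bar f$. The
set $X$ is down-closed: if $f\lesssim e\in X$, then $\bar f\in x$ has a
companion in $X$, which is $f$ by Lemma~\ref{lem:key}. So $\rho$ is a
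function on a down-set, and the events of the play over $P$ are the values of
$\rho^*$. Definition~\ref{def:rel} now reads as follows.
\begin{itemize}
\item[(R)] The relation $R$ of $\Rel(\A)$ consists of the tuples
$(\rho^*g_1,\dots,\rho^*g_k)$ for which $(x,\rho)$ is admissible and
$(R,g_1,\dots,g_k)$ is in the diagram of $\rho$.
\end{itemize}

\begin{theorem}[comonadic characterisation]\label{thm:main}
Let $\delta$ be balanced, and let $W$ be homomorphic and relational. There is
a unique comonad on $\mathfrak R(\Sigma)$ with object map $\Rel$, counit
$\varepsilon$ and coextension $(-)^\dagger$.
\end{theorem}

\begin{proof}
The counit is a homomorphism by definition. Let $h:\Rel(\A)\to\B$ be a
homomorphism, and let $(x,\rho)$ be admissible with $\delta x=u\|u$. The
valuations $\rho$ and $\rho^*$ of $u$ have the same diagram: one inclusion is
(R), and the other holds because $\varepsilon\rho^*=\rho$. As $W$ is
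relational, $u[\rho^*]\models W$. As $W$ is homomorphic,
$u[h\rho^*]\models W$. So $(x,h\rho^*)$ is an admissible play in $\B$, and
its diagram contains that of $\rho$. By~\eqref{eq:main} and (R), $h^\dagger$
sends each tuple witnessed by $(x,\rho)$ to one witnessed by $(x,h\rho^*)$.
Thus $h^\dagger$ is a homomorphism.

With~\eqref{eq:laws}, we have a comonad in Kleisli form~\cite{Manes}. Its
action on maps and its comultiplication are forced to be
$\Rel(f)=(f\varepsilon)^\dagger$ and $\id^\dagger$.
\end{proof}

\paragraph{Identity tests.}
The word ``relational'' cannot be deleted from Theorem~\ref{thm:main}.

\begin{example}[a three-move game]\label{ex:counter}
Let $G$ be a chain $g_1<g_2<g_3$ of Player moves labelled
$\alpha,\beta,\alpha$. Let $\delta$ be copycat, which is deterministic,
idempotent and balanced. Take
\[
W\equiv(\alpha\eqprec\beta)\wedge(\beta\prec\alpha).
\]
This holds exactly when all three moves have been played and $g_1,g_2$ have
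the same value, so it is homomorphic. The elements of $\Rel(\A)$ are the
words over $\A$ of length $1$, $2$ or $3$. The admissible plays are the words
$aab$, and their last moves are $g_2$ and $g_3$. Hence only words of the form
$aa$ or $aab$ occur in any relation.

Let $\A=\{0,1\}$, with a unary relation $U$ true of both elements. Define
$h:\Rel(\A)\to\A$ to be $0$ on words of length $1$, and $1$ on all others.
This is a homomorphism, also for an equality symbol. But $U$ holds of $00$
and fails of $h^\dagger(00)=01$. So $h^\dagger$ is not a homomorphism.
\end{example}

Here $W$ compares two elements that $h$ is free to separate. The remedy is to
identify them. Let $N$ give, for each configuration $u$ of $G$, a set $N(u)$
of pairs of $V$-moves of $u$. The \emph{$N$-diagram} of a valuation $\rho$ of
$u$ is its diagram together with the pairs $(g,g')\in N(u)$ such that
$\rho g=\rho g'$. Call $W$ \emph{$N$-relational} if valuations of $u$ with
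the same $N$-diagram agree on $W$. Every $W$ is $N$-relational for some $N$
(Lemma~\ref{lem:logic}), and the relational conditions are those for which
$N$ can be empty.

Let $\sim$ be the equivalence on $\Rel(\A)$ generated by
$\rho^*g\sim\rho^*g'$, where $(x,\rho)$ is admissible and the pair $(g,g')$
is in the $N$-diagram of $\rho$. Let $q:\Rel(\A)\to Q(\A)$ be the quotient
map, and give $Q(\A)$ the image relations. For empty $N$ we have $Q=\Rel$.

\begin{theorem}[arbitrary homomorphic conditions]\label{thm:quot}
Let $\delta$ be balanced, and let $W$ be homomorphic and $N$-relational.
There is a unique comonad on $\mathfrak R(\Sigma)$ with object map $Q$ whose
counit $\varepsilon'$ and coextension $(-)^\ddagger$ satisfy
$\varepsilon'q=\varepsilon$ and $h^\ddagger q=q(hq)^\dagger$.
\end{theorem}

\begin{proof}
The homomorphism $\varepsilon$ respects $\sim$, so it induces a homomorphism
$\varepsilon'$. Let $h:Q(\A)\to\B$ be a homomorphism and $(x,\rho)$ an
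admissible play. Then $\rho$ and $q\rho^*$ have the same $N$-diagram, by the
construction of $Q(\A)$ in one direction and by $\varepsilon'q\rho^*=\rho$ in
the other. As before, $(x,hq\rho^*)$ is admissible, and its $N$-diagram
contains that of $\rho$. By~\eqref{eq:main}, $(hq)^\dagger$ preserves both
the relations and the generators of $\sim$. It therefore induces a
homomorphism $h^\ddagger$. Since $q$ is surjective, $\varepsilon'$ and
$h^\ddagger$ are unique and inherit the laws~\eqref{eq:laws}.
\end{proof}

\section{Final remarks}

Each hypothesis now has one role. Determinism and the maps $c$ and $d$
identify histories with principal down-sets, which already gives a comonad on
sorted sets. Balance makes admissible plays into labelled down-sets. The
assumptions on $W$ keep a play admissible when it is relabelled. We never
used the invertibility of $d$ or the comonad laws of $\delta$.

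We have not revisited the results of~\cite{MW} on coalgebras and on
categories of strategies. The trace-inclusion game there uses equality
constraints. It would be worthwhile to determine the coalgebras of $Q$ for
that game, with $N$ containing only the pairs those constraints compare.

\section{Addendum: Free logic}\label{sec:logic}

We restate the semantics of~\cite{MW} at a configuration $u$ with valuation
$\rho$. Assertions are built from atoms by negation, countable conjunction
and disjunction, and quantifiers. A quantifier ranges over the values, of the
appropriate sort, of the $V$-moves in $\last(u)$.

Terms denote moves, and may denote none. A free variable denotes the move in
$\last(u)$ that it labels. A constant denotes a move of $u$ that it labels,
provided no later move of $u$ with the same polarity is labelled by a
constant. A bound variable standing for $a$ denotes every $V$-move in
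$\last(u)$ with value $a$. The atoms are as follows.
\begin{itemize}
\item $R(t_1,\dots,t_k)$: the terms denote $V$-moves whose values satisfy
$R_\A$.
\item $\mathbf E(t)$: the term denotes a move.
\item $t_1\prec t_2$: the term $t_2$ denotes a move $g_2$ at $u$, and $t_1$
denotes a move $g_1<g_2$ at $[g_2]$.
\item $t_1\eqprec t_2$: the same, where $g_1,g_2$ are $V$-moves with
identical values.
\item $t_1=t_2$, when read as identity: the terms denote $V$-moves with
identical values.
\end{itemize}
The \emph{identity tests} are the atoms of the last two kinds, and the atoms
$t_1\prec t_2$ that have a bound variable as an argument.

\begin{lemma}\label{lem:logic}
An assertion without identity tests is relational. Every assertion is
$N$-relational when $N(u)$ consists of all pairs of $V$-moves of $u$.
\end{lemma}

\begin{proof}
Let $\rho,\rho'$ be valuations of $u$ with the same diagram or, for the
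second claim, the same $N$-diagram. Let bound variables range over the
$V$-moves $g\in\last(u)$ of their sort, standing for $\rho g$ on one side and
$\rho'g$ on the other. We show by induction that each subassertion has the
same truth value on both sides under every such assignment. For
$R(t_1,\dots,t_k)$ this is the equality of diagrams. Atoms $\mathbf E(t)$,
and atoms $t_1\prec t_2$ without bound variables, depend only on $u$.
Identity tests depend only on $u$ and on which of its $V$-moves have
identical values. The connectives preserve agreement, and so do the
quantifiers, which now have the same range on both sides.
\end{proof}

\end{document}
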